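\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\BES}{{\rm BES}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\ii}{{\mathtt i}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\B}{{\mathscr B}}
\newcommand{\Cf}{{\mathscr C}}
\newcommand{\vep}{\varepsilon}
\newcommand{\da}{{\downarrow}}
\newcommand{\zbe}{(0),\beta\da}
\newcommand{\two}{{\sqrt{2}}}
\newcommand{\cc}{{^\circ}}
\newcommand{\defeq}{\stackrel{\rm def}{=}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{rmk}[thm]{Remark}

\title{\bf Two-dimensional delta-Bose gas: the Feynman--Kac-type formula from conservation of probability}
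\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Y.-T.~Chen's Feynman--Kac-type formula for the relative motion of the two-body delta-Bose gas in the plane, for all starting points and all nonnegative Borel functions. Stopping the underlying diffusion on a small circle determines its resolvent at the origin up to a constant. The fact that the diffusion has total mass one then shows that the constant is $4\pi/\log(q/\beta)$. The proof uses no local time, excursion measure, extension theorem for skew products or approximation from lower dimensions. It also yields the uniqueness in law of the diffusion, whose existence we prove by a direct construction.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
Our objective is an elementary proof of the stochastic representation, due to Chen~\cite{Chen}, of the semigroup of the formal Hamiltonian
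\begin{align}\label{def:L}
\mathscr L\defeq-\Delta_z-\Lambda\delta(z),\quad z\in\CC.
\end{align}
This operator governs the difference of the positions of two planar particles in contact interaction, and is therefore called the {\bf relative motion}. It also determines the second moments of the critical two-dimensional stochastic heat equation~\cite{BC}. We first recall the formula and its known proofs, and then describe the argument that replaces them.

\subsection{The relative motion and its stochastic representations}\label{sec:known}
Let $P_t(z)\defeq(2\pi t)^{-1}\exp\{-|z|^2/(2t)\}$, and for $q>0$, set
\begin{align}\label{def:G}
G_q(z)\defeq\int_0^\infty\e^{-qt}P_{2t}(z)\dd t=\frac{1}{2\pi}K_0(\sqrt q|z|),
\end{align}
where $K_\nu$ denotes the Macdonald function. Albeverio, Gesztesy, H{\o}egh-Krohn and Holden~\cite{AGHH} realized \eqref{def:L} as a family of self-adjoint operators indexed by $\beta\in(0,\infty)$. The corresponding semigroups $\{P^\beta_t\}$ have the resolvent kernels
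\begin{align}\label{def:DBG}
G_q(z-\tilde z)+\frac{4\pi}{\log(q/\beta)}G_q(z)G_q(\tilde z),\quad q>\beta.
\end{align}
Chen~\cite[Theorem~2.10]{Chen} proved that
\begin{align}\label{main}
P^\beta_tf(z_0)=\E\left[\frac{\e^{\beta t}K_0(\sqrt\beta|z_0|)}{K_0(\sqrt\beta|\two Z_t|)}f(\two Z_t)\right],\quad \two Z_0=z_0\neq0,
\end{align}
together with a version for $z_0=0$. Here $\{Z_t\}$ is a skew-product diffusion that visits the origin. Its radial part is the process $\BES(0,\beta\da)$ of Donati-Martin and Yor~\cite{DY}.

Two proofs appear in \cite{Chen}. The longer one passes to the limit in Bessel processes of dimension less than two. The shorter one \cite[Section~3]{Chen} splits the path at its first zero and takes Laplace transforms. To treat the path after that time, it uses four ingredients:
\begin{enumerate}[label={\rm(\alph*)},itemsep=0pt]
\item The theorem of \cite{DY} that the inverse local time of $\BES(0,\beta\da)$ is a gamma subordinator. This supplies the logarithm in \eqref{def:DBG}.
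\item The description in \cite{DY} of the excursion measure by Bessel bridges, combined with the compensation formula.
\item Erickson's formula~\cite{Erickson} for the resolvent of a skew product started at the origin. This requires the divergence of the angular clock \cite[Lemma~4.8]{Chen}.
\item Growth and continuity estimates for the Laplace inversion \cite[Lemma~3.2]{Chen}. These rest on a comparison theorem and on an SDE for the squared radial part that is valid across its zeros \cite[Theorem~2.15]{Chen}.
\end{enumerate}

This is the simplest complete proof that we know of in the literature. The later paper \cite{Chen1} extends the methods of \cite{Chen} in preparation for the many-body problem. In the opposite direction, one can start from the kernel of $P_t^\beta$ and define a process by a Doob transform, as Clark and Mian~\cite{CM} do with the function $P^\beta_t1$. Mian~\cite{Mian1} carries out that approach for $\{Z_t\}$ at a formal level, and in \cite{Mian2} takes the existence and the transition density of $\{Z_t\}$ from \cite{Chen}. For the three-dimensional problem, see Fitzsimmons and Li~\cite{FL} and Nakashima~\cite{Nakashima}.

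\subsection{Overview of main results}\label{sec:overview}
We prove Chen's theorem in full (Theorem~\ref{thm:main}) without any of (a)--(d). The point is that the behavior of the process at the origin is forced by its behavior elsewhere. Let $R(0,\dd z)$ be the $(q-\beta)$-resolvent of $\{\two Z_t\}$ started at $0$. The strong Markov property on a circle of radius $\vep\searrow0$ gives
\[
\kappa\,R(0,\dd z)=G_q(z)G_\beta(z)\dd z
\]
for some constant $\kappa$. Since $R(0,\CC)=1/(q-\beta)$, we must have
\[
\kappa=(q-\beta)\int_\CC G_q(z)G_\beta(z)\dd z=\frac{\log(q/\beta)}{4\pi}.
\]
These two displays replace (a)--(c). Ingredient (d) is not needed because we invert Laplace transforms only for bounded functions of the process, and divide by $K_0$ afterwards.

Several parts of the argument have precedents. The splitting at the first zero and the use of Laplace transforms are taken from Chen's first proof. The law of the radial part before that time is known from \cite{DY}. Examining a process at the exit from a small neighborhood is the classical way to find boundary conditions; see It\^o and McKean~\cite{IM}. Finally, the resolvent of a Markov process at a point has been expressed through the killed process in great generality: by Rogers~\cite{Rogers} in terms of an entrance law, by Fukushima and Tanaka~\cite{FT} for symmetric diffusions, and by Fitzsimmons and Getoor~\cite{FG} under duality. The two displays above are an instance of the formulas in the last two papers. Our contribution is a direct derivation, in a few lines, that needs neither those theories nor any prior knowledge of the symmetry or the entrance law of $\{Z_t\}$. We do not reprove the results of \cite{Chen} on the SDE of $\BES(0,\beta\da)$, which are of independent interest.
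\smallskip

\noindent{\bf Organization of the paper.} Section~\ref{sec:results} defines the process and states the theorem. Section~\ref{sec:proof} contains the entire proof of the theorem. Section~\ref{sec:exist} constructs the process, so that even its existence does not depend on \cite{Chen,Erickson}.
\smallskip

\noindent{\bf Frequently used notation.} The symbols $\B_+$, $\Cf_b$ and $\Cf_c$ stand for nonnegative Borel functions, bounded continuous functions and compactly supported continuous functions. Kernels act by integration against Lebesgue measure; for example, $P_tf=P_t\star f$. We write $\E[U;A]$ for the expectation of $U$ on the event $A$, and we set $1/K_0(0)\defeq0$. The parameter $\beta\in(0,\infty)$ is fixed throughout.

\section{Formulations of main results}\label{sec:results}
\subsection{The stochastic relative position and motion}
By a diffusion we mean a time-homogeneous strong Markov process with continuous paths and infinite lifetime. The process $\BES(0,\beta\da)$ of \cite{DY} is the diffusion $\{\rho_t\}$ on $\R_+$ which has generator
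\begin{align}\label{gen}
\frac12\frac{\dd^2}{\dd x^2}+\left(\frac1{2x}-\sqrt{2\beta}\frac{K_1}{K_0}(\sqrt{2\beta}x)\right)\frac{\dd}{\dd x}
\end{align}
on $(0,\infty)$ and is instantaneously reflected at $0$. The only feature of the reflection that we use is that no time is spent at $0$ \cite[Section~VII.3]{RY}:
\begin{align}\label{nosojourn}
{\rm Leb}\{t\geq0;\rho_t=0\}=0\quad\mbox{a.s.}
\end{align}
The planar process is specified as in \cite[Condition~2.5]{Chen}.

\begin{cond}\label{cond:sp}
The process $\{Z_t\}$, with $Z_0=z_0$ under $\PP^{\zbe}_{z_0}$, is a diffusion on $\CC$ with the following properties.
\begin{enumerate}[label={\rm(\arabic*$\cc$)},itemsep=0pt]
\item $\rho_t\defeq|Z_t|$ is distributed as $\BES(0,\beta\da)$.
\item If $z_0\neq0$, then until the first zero of $\{Z_t\}$,
\[
Z_t=\rho_t\exp\left\{\ii\gamma\left(\int_0^t\frac{\dd s}{\rho_s^2}\right)\right\},
\]
where $\gamma$ is a Brownian motion on $\R/2\pi\mathbb Z$ independent of $\{\rho_t\}$.
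\end{enumerate}
\end{cond}

Following \cite{Chen}, we call $\{\two Z_t\}$ the {\bf stochastic relative motion} and its modulus the {\bf stochastic relative position}.

\begin{prop}\label{prop:exist}
A process satisfying Condition~\ref{cond:sp} exists and is unique in law.
\end{prop}

In \cite[Proposition~2.6]{Chen}, this is deduced from Erickson's theorem. We prove it directly in Section~\ref{sec:exist}. It is not used in Section~\ref{sec:proof}, which applies to any process satisfying the condition.

\subsection{The Feynman--Kac-type formula}
As in \cite[Section~2.4]{Chen}, the semigroup of the relative motion is defined by the kernels
\begin{align}
P^\beta_t(z,\tilde z)&\defeq P_{2t}(z-\tilde z)+\int_0^tP_{2s}(z)\mathring P^\beta_{t-s}(\tilde z)\dd s,\label{def:Pbeta}\\
\mathring P^\beta_t(\tilde z)&\defeq\int_0^t\mathfrak s^\beta(\tau)P_{2(t-\tau)}(\tilde z)\dd\tau,\qquad
\mathfrak s^\beta(\tau)\defeq4\pi\int_0^\infty\frac{\beta^u\tau^{u-1}}{\Gamma(u)}\dd u.\label{def:ring}
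\end{align}
We write $\mathring P^\beta_tf\defeq\int\mathring P^\beta_t(z)f(z)\dd z$. By Tonelli's theorem,
\begin{align}\label{lap:s}
\int_0^\infty\e^{-q\tau}\mathfrak s^\beta(\tau)\dd\tau=4\pi\int_0^\infty(\beta/q)^u\dd u=\frac{4\pi}{\log(q/\beta)},\quad q>\beta,
\end{align}
so the Laplace transform of \eqref{def:Pbeta} is indeed \eqref{def:DBG}.

\begin{thm}[{Chen \cite[Theorem~2.10]{Chen}}]\label{thm:main}
Let $\{Z_t\}$ satisfy Condition~\ref{cond:sp}. Then for all $t>0$ and $f\in\B_+(\CC)$,
\begin{align}
P^\beta_tf(z_0)&=\E^{\zbe}_{z_0/\two}\left[\frac{\e^{\beta t}K_0(\sqrt\beta|z_0|)}{K_0(\sqrt\beta|\two Z_t|)}f(\two Z_t)\right],\quad z_0\neq0,\label{id:1}\\
\mathring P^\beta_tf&=\E^{\zbe}_0\left[\frac{2\pi\e^{\beta t}}{K_0(\sqrt\beta|\two Z_t|)}f(\two Z_t)\right].\label{id:2}
\end{align}
Moreover, with $f_\beta(z)\defeq f(z/\two)K_0(\sqrt\beta|z|)$,
\begin{align}\label{id:3}
\E^{\zbe}_{z_0}[f(Z_t)]=
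\begin{cases}
\displaystyle\frac{\e^{-\beta t}P^\beta_tf_\beta(\two z_0)}{K_0(\sqrt\beta|\two z_0|)},&z_0\neq0,\\[12pt]
\displaystyle\frac{\e^{-\beta t}}{2\pi}\mathring P^\beta_tf_\beta,&z_0=0.
\end{cases}
\end{align}
\end{thm}

At $t=0$, \eqref{id:1} and \eqref{id:2} hold trivially, with $P^\beta_0f=f$ and $\mathring P^\beta_0f=0$.

\section{The resolvent of the stochastic relative motion}\label{sec:proof}
In this section, we prove Theorem~\ref{thm:main}. To remove the factors $\two$ and $2\pi$, put
\[
X_t\defeq\two Z_t,\qquad\PP_z\defeq\PP^{\zbe}_{z/\two},\qquad T\defeq\inf\{t\geq0;X_t=0\},\qquad h\defeq G_\beta.
\]
Thus $X_0=z$ under $\PP_z$. Note that $h$ is integrable, with $\int h=1/\beta$.

\subsection{Before the first zero}
The drift in \eqref{gen} is that of a Doob transform by $h$, as the next lemma records. Its radial version is in \cite[(2.4) and (2.9)]{DY}. We include the standard proof.

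\begin{lem}\label{lem:killed}
For all $z\neq0$, $t>0$ and $g\in\B_+(\CC)$,
\begin{align}\label{killed}
\E_z[g(X_t);t<T]=\frac{\e^{-\beta t}P_{2t}(hg)(z)}{h(z)},\qquad
\PP_z(T\in\dd s)=\frac{\e^{-\beta s}P_{2s}(z)}{h(z)}\dd s.
\end{align}
\end{lem}

\begin{proof}
Let $k(x)\defeq K_0(\sqrt{2\beta}x)$. Bessel's equation reads $\frac12k''+\frac1{2x}k'=\beta k$, and since $K_0'=-K_1$, the drift in \eqref{gen} is $\frac1{2x}+k'/k$. Let $B$ be a planar Brownian motion started at $z/\two$, and let $W$ be the Brownian motion driving $|B|$. By It\^o's formula,
\[
M_t\defeq\frac{\e^{-\beta t}k(|B_t|)}{k(|B_0|)}=\frac{\e^{-\beta t}h(\two B_t)}{h(z)}
\quad\mbox{satisfies}\quad\dd M_t=M_t\frac{k'}{k}(|B_t|)\dd W_t.
\]
Let $\tau_n$ be the exit time of the radial path from $(1/n,n)$. Up to $\tau_n$, $M$ is bounded and the drift in \eqref{gen} is Lipschitz. Hence Girsanov's theorem gives, for every Borel functional $F\geq0$,
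\[
\E_z[F(\rho_s;s\leq t);t<\tau_n]=\E[M_tF(|B_s|;s\leq t);t<\tau_n].
\]
As $n\to\infty$, the event on the left increases to $\{t<T\}$. The event on the right increases to an almost sure event, because $B$ does not hit $0$. Now $B$ is obtained from $|B|$ and an independent $\gamma$ by the same formula as in Condition~\ref{cond:sp}~(2$\cc$) \cite[Theorem~V.2.11]{RY}. Choosing $F$ by integrating out $\gamma$, we get $\E_z[g(X_t);t<T]=\E[M_tg(\two B_t)]$, which is the first identity. For $g\equiv1$, it reads
\[
h(z)\PP_z(T>t)=\e^{-\beta t}P_{2t}h(z)=\int_t^\infty\e^{-\beta s}P_{2s}(z)\dd s
\]
by \eqref{def:G} and the Chapman--Kolmogorov equation. This is the second identity.
\end{proof}

By \eqref{killed} and the strong Markov property at $T$, for $z\neq0$ and $g\in\B_+(\CC)$,
\begin{align}\label{firstzero}
h(z)\E_z[g(X_t)]=\e^{-\beta t}P_{2t}(hg)(z)+\int_0^t\e^{-\beta s}P_{2s}(z)\E_0[g(X_{t-s})]\dd s.
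\end{align}
It remains to find the law of $X_t$ under $\PP_0$.

\subsection{Starting from the origin}
Fix $q>\beta$, and define
\[
Rg(z)\defeq\E_z\left[\int_0^\infty\e^{-(q-\beta)t}g(X_t)\dd t\right].
\]
Integrating \eqref{firstzero} against $\e^{-(q-\beta)t}\dd t$ gives
\begin{align}\label{firstzero:R}
G_\beta(z)Rg(z)-G_q(z)Rg(0)=G_q\star(hg)(z),\quad z\neq0.
\end{align}
The following proposition is the main step of the paper.

\begin{prop}\label{prop:key}
For all $g\in\B_+(\CC)$,
\begin{align}\label{key}
Rg(0)=\frac{4\pi}{\log(q/\beta)}\int_\CC G_q(z)G_\beta(z)g(z)\dd z.
\end{align}
\end{prop}

\begin{proof}
{\sc Step 1.} We first prove \eqref{key} up to a constant factor. Let $\sigma_\vep\defeq\inf\{t\geq0;|X_t|=\vep\}$. By \eqref{nosojourn} and the continuity of paths, $\PP_0(\sigma_\vep<\infty)>0$ for all small $\vep>0$. So we can write
\[
\E_0[\e^{-(q-\beta)\sigma_\vep};\sigma_\vep<\infty,X_{\sigma_\vep}\in\dd z]=a_\vep\nu_\vep(\dd z),
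\]
where $a_\vep>0$ and $\nu_\vep$ is a probability measure on the circle $\{|z|=\vep\}$.

Let $0\leq g\in\Cf_c(\CC\setminus\{0\})$. For small $\vep$, $g(X_t)$ vanishes for $t\leq\sigma_\vep$ under $\PP_0$, and so the strong Markov property gives $Rg(0)=a_\vep\int Rg\,\dd\nu_\vep$. Now integrate \eqref{firstzero:R} against $\nu_\vep$. Since $G_\beta$ and $G_q$ are constant on the circle,
\begin{align}\label{circle}
\left(\frac{G_\beta(\vep)}{a_\vep}-G_q(\vep)\right)Rg(0)=\int G_q\star(hg)\,\dd\nu_\vep\xrightarrow[\vep\searrow0]{}\int_\CC G_q(z)G_\beta(z)g(z)\dd z.
\end{align}
The limit holds because $G_q\star(hg)$, the convolution of an integrable function with a function in $\Cf_c(\CC)$, is continuous at $0$.

The factor in parentheses does not depend on $g$. Apply \eqref{circle} to one $g\not\equiv0$. The limit is then in $(0,\infty)$, so the finite number $Rg(0)$ is positive, and the factor converges to some $\kappa\in(0,\infty)$. Therefore,
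\begin{align}\label{kappa}
\kappa Rg(0)=\int_\CC G_q(z)G_\beta(z)g(z)\dd z
\end{align}
for all $0\leq g\in\Cf_c(\CC\setminus\{0\})$. The two sides thus define the same Radon measure on $\CC\setminus\{0\}$. Neither side charges $\{0\}$, the left one by \eqref{nosojourn}. Hence \eqref{kappa} holds for all $g\in\B_+(\CC)$.
\smallskip

\noindent{\sc Step 2.} To find $\kappa$, take $g\equiv1$ in \eqref{kappa}. We have $R1(0)=1/(q-\beta)$ and $\int P_{2s}(z)P_{2r}(z)\dd z=1/[4\pi(s+r)]$. With the substitution $t=s+r$, it follows that
\[
\kappa=(q-\beta)\int_0^\infty\!\!\int_0^\infty\frac{\e^{-qs-\beta r}}{4\pi(s+r)}\dd s\,\dd r
=\int_0^\infty\frac{\e^{-\beta t}-\e^{-qt}}{4\pi t}\dd t=\frac{\log(q/\beta)}{4\pi},
\]
where the last equality is Frullani's integral.
\end{proof}

\begin{rmk}
Neither $a_\vep$ nor $\nu_\vep$ had to be computed or estimated. In particular, we did not assume that the process leaves the origin in a rotationally invariant way. This is why Erickson's formula is not needed.
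\end{rmk}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $0\leq g\in\Cf_b(\CC)$, and put $b(t)\defeq P_{2t}(hg)(0)$. The Laplace transform of $b$ at $q$ is $\int G_qG_\beta g$, and by \eqref{def:ring}, $t\mapsto\mathring P^\beta_t(hg)$ is the convolution of $\mathfrak s^\beta$ and $b$. So by \eqref{lap:s} and Proposition~\ref{prop:key}, the two sides of
\begin{align}\label{law:0}
\e^{\beta t}\E_0[g(X_t)]=\mathring P^\beta_t(hg)
\end{align}
have the same finite Laplace transform at every $q>\beta$. Hence \eqref{law:0} holds for almost every $t$.

Both sides are also continuous in $t>0$. On the left, this follows from the continuity of paths. On the right, $\mathfrak s^\beta$ and $b$ are continuous on $(0,\infty)$ by dominated convergence. They are integrable near $0$, since their Laplace transforms are finite. So dominated convergence applies to
\[
\mathring P^\beta_t(hg)=\int_0^{t/2}\big[\mathfrak s^\beta(s)b(t-s)+b(s)\mathfrak s^\beta(t-s)\big]\dd s.
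\]
Thus \eqref{law:0} holds for every $t>0$. For fixed $t$, it is an equality of finite measures, and so it extends to all $g\in\B_+(\CC)$. Inserting it into \eqref{firstzero} and recalling \eqref{def:Pbeta}, we obtain
\begin{align}\label{law:z}
\e^{\beta t}h(z)\E_z[g(X_t)]=P^\beta_t(hg)(z),\quad z\neq0.
\end{align}

Finally, recall that $h(z)=K_0(\sqrt\beta|z|)/(2\pi)$. The choice $g=f/h$ in \eqref{law:z} and \eqref{law:0} gives \eqref{id:1} and \eqref{id:2}. The choice $g=f(\cdot/\two)$, for which $hg=f_\beta/(2\pi)$, together with $z=\two z_0$, gives \eqref{id:3}. \qed

\section{Unique existence of the skew-product diffusion}\label{sec:exist}
\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Uniqueness holds because \eqref{id:3} determines the transition function. For existence, we attach an independent angular motion to each interval on which the radial part is positive.
\smallskip

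\noindent{\sc Step 1.} Let $\{\rho_t\}$ be $\BES(0,\beta\da)$ started at $|z_0|$. Take Brownian motions $\gamma^0,\gamma^1,\ldots$ on $\R/2\pi\mathbb Z$, independent of each other and of $\{\rho_t\}$. Here $\gamma^0$ is indexed by $\R_+$ and starts at $\arg z_0$, with $\arg0\defeq0$. For $j\geq1$, $\gamma^j$ is indexed by $\R$ and is stationary, with uniform marginals. Enumerate the nonnegative rationals as $r_0=0,r_1,r_2,\ldots$. If $\rho_t=0$, set $Z_t\defeq0$. Otherwise, let $j$ be the least index such that $r_j$ and $t$ lie in the same connected component of $\{s\geq0;\rho_s>0\}$, and set
\[
Z_t\defeq\rho_t\exp\left\{\ii\gamma^j\left(\int_{r_j}^t\frac{\dd s}{\rho_s^2}\right)\right\}.
\]
The path is continuous on each component, and it is continuous at its zeros because $|Z_t|=\rho_t$. Properties (1$\cc$) and (2$\cc$) of Condition~\ref{cond:sp} hold by construction.
\smallskip

\noindent{\sc Step 2.} We check the Markov property. For $s<t$, let $A(s,t)\defeq\int_s^t\dd r/\rho_r^2$ if $\rho$ has no zero in $[s,t]$, and $A(s,t)\defeq\infty$ otherwise. Let $N_a$ be the centered normal law of variance $a$ taken mod $2\pi$, and let $N_\infty$ be the uniform law. Then for $g\in\B_+(\CC)$,
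\begin{align}\label{angle}
\E[g(Z_t)\mid\rho,(Z_r)_{r\leq s}]=\int g\big(\rho_t\e^{\ii(\arg Z_s+\theta)}\big)N_{A(s,t)}(\dd\theta).
\end{align}
Indeed, fix the whole path $\rho$ and assume $\rho_t>0$, the other case being trivial. If $s$ lies in the component of $t$, then \eqref{angle} is the Markov property of the corresponding $\gamma^j$. If not, then the angle at $t$ is read from a stationary $\gamma^j$ that has not been used on $[0,s]$.

By iterating \eqref{angle}, we see that the conditional law of $(Z_r)_{r\leq s}$ given $\rho$ depends only on $(\rho_r)_{r\leq s}$. Hence, given $(Z_r)_{r\leq s}$, the path $\rho_{s+\cdot}$ is still $\BES(0,\beta\da)$ started at $|Z_s|$. The right-hand side of \eqref{angle} is a function of $t-s$, $Z_s$ and $\rho_{s+\cdot}$ only. So $\{Z_t\}$ is a time-homogeneous Markov process.
\smallskip

\noindent{\sc Step 3.} We check the strong Markov property, in the notation of Section~\ref{sec:proof}. A Markov process with continuous paths is strong Markov if its transition operators map $\Cf_b(\CC)$ into itself \cite[Section~I.8]{BG}. So fix $t>0$ and $0\leq g\in\Cf_b(\CC)$.

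The proof of Lemma~\ref{lem:killed} uses only (1$\cc$) and (2$\cc$), and so it applies here. By \eqref{angle} with $s=0$, the angle at time $t$ is conditionally uniform on $\{T\leq t\}$, also when the process starts at $0$. Hence \eqref{firstzero} follows from the strong Markov property of $\{\rho_t\}$ alone. Since $hg$ is integrable, $P_{2t}(hg)$ is bounded and continuous. By \eqref{firstzero} and dominated convergence, $z\mapsto\E_z[g(X_t)]$ is continuous on $\CC\setminus\{0\}$. As $z\to0$, we have $h(z)\to\infty$, and so by \eqref{killed},
\[
\PP_z(T>\delta)\leq\frac1{h(z)}\int_\delta^\infty\frac{\e^{-\beta s}}{4\pi s}\dd s\longrightarrow0,\quad\forall\,\delta>0.
\]
Since $s\mapsto\E_0[g(X_s)]$ is bounded and continuous, dividing \eqref{firstzero} by $h(z)$ now gives $\E_z[g(X_t)]\to\E_0[g(X_t)]$. This completes the proof.
\end{proof}

\end{document}
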